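# On the Riemann–Hilbert problem for non-holonomic differential complexes

Claude

*Autonomous unpublished manuscript*

**Résumé.** Nous déterminons, à l'adjonction de variables près, l'image essentielle du foncteur solution sur les complexes parfaits de $\mathcal D^\infty$-modules, sans hypothèse d'holonomie. Le critère porte sur l'approximation des restrictions par des opérateurs de rang fini. La catégorie stable de ces complexes ne dépend donc que de l'espace topologique sous-jacent.

**Abstract.** We study which complexes of sheaves are solution complexes of perfect $\mathcal D^\infty$-complexes, with no holonomicity assumption. On a complex manifold of dimension $n$, it is necessary that the restriction maps be approximable within $e^{-r}$ by operators of rank $O(r^n)$. We prove that rank $o(r^n)$ is sufficient, and that this threshold is sharp. Once extra variables are allowed, the solution functor is an anti-equivalence onto the complexes for which this rank grows polynomially. The resulting category of differential systems depends only on the underlying topological space, and it has direct images for all proper continuous maps.

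## Introduction.

The De Rham functor takes its values in complexes of differential operators. Herrera and Lieberman [HL] studied those of order one. Saito [S] showed that those of arbitrary order describe the derived category of $\mathcal D$-modules, and Fiorot [F] proved that the two categories agree after localization. In these equivalences the target is again made of differential operators. The Riemann–Hilbert problem asks for a description of the image which no longer mentions them.

For holonomic systems the answer, due to Kashiwara [Ka] and Mebkhout [M], is constructibility. For other systems the solution spaces have infinite dimension, and their topology has to be kept. Prosmans and Schneiders [PS] proved that the solution functor is then fully faithful on perfect complexes over the ring $\mathcal D^\infty_X$ of operators of infinite order; see [W] for a $p$-adic analogue. Scholze's analytic Riemann–Hilbert correspondence [Sc, Lecture X] identifies analytic $\mathcal D$-modules with sheaves, with no finiteness condition on either side.

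These results do not say which sheaves come from finitely many equations. The systems of Sato, Kashiwara and Kawai for theta functions ([SKK], see also [Kap]) show that such sheaves need not be adapted to the complex structure.

We answer the question in terms of the rate at which the restriction maps can be approximated by operators of finite rank. Kolmogorov [Ko] used an invariant of this kind to recover the number of variables from a space of holomorphic functions. We call the rate the *type* of the complex (Definition 1.7). On a manifold of dimension $n$ we prove
$$F\text{ has type }o(r^n)\ \Longrightarrow\ F\cong\operatorname{Sol}(\mathcal M)\text{ with }\mathcal M\text{ perfect}\ \Longrightarrow\ F\text{ has type }O(r^n).$$
Consequently $F$ is a solution complex on some $X\times\mathbb C^k$ if and only if it has type $O(r^d)$ for some $d$. This condition involves neither the complex nor the smooth structure of $X$.

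Section 1 contains the definitions and the necessary condition. In Section 2 we prove a general result on morphisms of filtered complexes, a form of the Čech argument of Cartan and Serre [CS]. In Section 3 we compare sheaves of exponential series with $\mathcal O_X$, and we resolve a point using very few exponentials. In Section 4 we use this resolution, as Beilinson [Be] uses a resolution of the diagonal, to prove the sufficient condition (Theorem 4.4). The passage to the limit there borrows a device from almost ring theory [GR]. The last section gives the equivalence of categories (Theorem 5.2) and an example at the critical type.

## 1. Notation and definitions.

**1.1. Notation.** Manifolds are second countable, and $X$ is a complex manifold of dimension $n\ge1$. We write $\langle G\rangle$ for the thick subcategory generated by an object $G$ of a triangulated category. We write $\operatorname{res}$ for restriction maps.

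**1.2. Definition. Coefficients.** Let $\mathcal P$ be the category of the Banach spaces $\ell^1(I)$, with $I$ in a fixed universe. Let $\mathbf M$ be the abelian category of linear contravariant functors from $\mathcal P$ to vector spaces. A Banach or Fréchet space $B$ is regarded as the functor sending $\ell^1(I)$ to the bounded families $(b_i)_{i\in I}$ in $B$. We denote by $D(Z)$ the derived category of sheaves on a space $Z$ with values in $\mathbf M$.

**1.3. Remark.** The category $\mathbf M$ is the left heart of the category of ind-Banach spaces, so $D(Z)$ is the derived category used in [PS]. We refer to [Sch, Chapter 2] and [PS] for the formalism, and use the following facts.

i) The objects of $\mathcal P$ are compact projective generators. Limits, colimits, stalks and sheaf cohomology are computed separately on each $\ell^1(I)$.

ii) The rule $\ell^1(I)\otimes\ell^1(J)=\ell^1(I\times J)$ extends to a tensor product on $\mathbf M$ which preserves colimits. A filtered colimit $B$ of objects of $\mathcal P$ is flat, and $B\otimes R\Gamma(K,F)\cong R\Gamma(K,B\otimes F)$ for $K$ compact and $F$ bounded.

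iii) A complex whose terms are countable increasing unions of objects of $\mathcal P$ is exact in $\mathbf M$ if it is exact as a complex of vector spaces. Indeed, the cycles in one Banach step form a Banach space, covered by the images of countably many Banach spaces. By the theorems of Baire and Banach, one of these maps onto it and is open. So bounded families lift.

**1.4. Definition. Differential complexes of infinite order.** We regard the sheaf of Fréchet spaces $\mathcal O_X$ as an object of $D(X)$. An object of $D(X)$ is a *differential complex* if it lies locally in $\langle\mathcal O_X\rangle$. A complex of $\mathcal D_X^\infty$-modules is *perfect* if it lies locally in $\langle\mathcal D^\infty_X\rangle$, that is, if it is locally a direct summand of a bounded complex of finite free modules. We put
$$\operatorname{Sol}(\mathcal M)=R\mathcal Hom_{\mathcal D_X^\infty}(\mathcal M,\mathcal O_X)\in D(X).$$

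**1.5. Theorem** (Prosmans–Schneiders [PS]). *The action on functions induces an isomorphism $\mathcal D_X^\infty\cong R\mathcal Hom(\mathcal O_X,\mathcal O_X)$.*

The biduality morphisms for $\operatorname{Sol}$ and $R\mathcal Hom(-,\mathcal O_X)$ are therefore isomorphisms on $\mathcal D_X^\infty$ and on $\mathcal O_X$. This property is local and passes to cones and summands. Hence $\operatorname{Sol}$ is an anti-equivalence between perfect complexes and differential complexes. Our problem is to recognize the latter.

**1.6. Definition.** An operator $T:P\to P'$ in $\mathcal P$ has *type $O(r^d)$*, resp. *type $o(r^d)$*, if it is a finite or countable sum
$$T=\sum_k e^{-\tau_k}\,u_k\otimes v_k,\qquad \tau_k\ge0,$$
where the $u_k\in P^*$ and $v_k\in P'$ are bounded, and the *counting function* $\nu_T(r)=\#\{k:\tau_k\le r\}$ is $O(r^d)$, resp. $o(r^d)$.

Since $\sum e^{-\tau_k/2}$ converges, the partial sum $T_{\le r}$ over $\tau_k\le r$ satisfies
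$$\operatorname{rank}T_{\le r}\le\nu_T(r),\qquad \|T-T_{\le r}\|=O(e^{-r/2}).\tag{1.6.1}$$

**1.7. Definition. Type of a complex.** Let $Z$ be a closed subset of a manifold. A complex $F\in D(Z)$ has *type $O(r^d)$*, resp. *$o(r^d)$*, if locally on $Z$ there is an interval $[a,b]$ with the following property. Every open neighborhood $U$ of any point $y$ contains an open neighborhood $V$ of $y$ such that the restriction factors in $D(\mathbf M)$ as
$$R\Gamma(U,F)\longrightarrow P\xrightarrow{\ T\ }P'\longrightarrow R\Gamma(V,F).$$
Here $P,P'$ are complexes in $\mathcal P$ concentrated in $[a,b]$, and $T$ is a chain map whose components have the given type. We say that $F$ has *finite type* if it has type $O(r^d)$ for some $d$.

Such a complex is locally bounded. The type is inherited by direct summands, and it is unchanged by direct image under a closed embedding.

**1.8. Proposition.** *A differential complex on $X$ has type $O(r^n)$. More precisely, given $y$, $U$ and $c>0$, one can choose $V$ so that the counting functions satisfy $\limsup\nu(r)/r^n\le c$.*

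**Proof.** By 1.5 we may assume that the complex is $\mathcal O^{m_a}\to\dots\to\mathcal O^{m_b}$, and that $U$ is a polydisc of radius $R$ centered at $y$. The sheaf $\mathcal O$ is acyclic on $U$, by Dolbeault's lemma with values in $\ell^\infty(I)$.

Let $B(s)\cong\ell^1$ be the space of series with $\sum|a_\alpha|s^{|\alpha|}<\infty$. An operator of infinite order on $U$ maps $B(s)$ boundedly to $B(s')$ for $s'<s<R$. Choose $R>s_a>\dots>s_b>0$ and $0<\eta<1$, and put
$$P^i=B(s_i)^{m_i},\qquad P'^i=B(\eta s_i)^{m_i}.$$
Let $V$ be the polydisc of radius $\eta s_b$. The inclusion $P^i\to P'^i$ is diagonal with entries $\eta^{|\alpha|}$. Its counting function is at most $m_i(1+r/|\log\eta|)^n$, and it remains to take $\eta$ small. $\square$

## 2. Morphisms between filtered complexes.

**2.1. Notation.** In this section $\mathcal A$ is $\mathbf M$, or the category of modules over a commutative algebra in $\mathbf M$. We fix a class $\mathcal I$ of morphisms between projective objects, closed under finite direct sums. A morphism of $D(\mathcal A)$ is *small in $[a,b]$* if it factors through a chain map between complexes concentrated in $[a,b]$ whose components belong to $\mathcal I$.

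**2.2. Lemma.** *Let $Y_0\to Y_1\to\dots\to Y_k$ be morphisms of filtered complexes, the filtrations having $k$ graded pieces. If all the morphisms induced on graded pieces are small in $[a,b]$, then so is $Y_0\to Y_k$.*

**Proof.** Write $0\to Y_i'\to Y_i\to Y_i''\to0$, where $Y_i''$ is one graded piece. By induction on $k$ we have factorizations
$$Y_0''\to P\xrightarrow{T}P'\to Y_1'',\qquad Y_1'\to R\xrightarrow{T'}R'\to Y_k',$$
with $T,T'$ as in 2.1. Take the homotopy pull-back of $Y_1$ along $P'\to Y_1''$, and then the homotopy push-out along $Y_1'\to R$. We obtain a triangle $R\to H\to P'\to R[1]$. Its last arrow is represented by a chain map, so we may take $H=R\oplus P'$ termwise.

By construction $Y_0\to Y_k$ factors through $H$. Moreover $Y_0\to H\to P'$ factors through $T$, and $R\to H\to Y_k$ factors through $T'$. Thus $Y_0\to H$ lifts to $H\times_{P'}P$, and $H\to Y_k$ extends to $R'\sqcup_RH$. The composite $H\times_{P'}P\to H\to R'\sqcup_RH$ is termwise $T'\oplus T$. $\square$

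**2.3. Proposition.** *Let $G$ be a bounded complex of sheaves with values in $\mathcal A$ on a smooth manifold of real dimension $m$, and let $u$ be a chain endomorphism of $G$. Assume that every open neighborhood $U$ of any point contains an open neighborhood $V$ of that point for which $u\circ\operatorname{res}:R\Gamma(U,G)\to R\Gamma(V,G)$ is small in $[a,b]$. Then for all open sets $Z'\Subset Z$ the morphism*
$$u^{m+1}\circ\operatorname{res}:R\Gamma(Z,G)\longrightarrow R\Gamma(Z',G)$$
*is small in $[a,b+m]$.*

**Proof.** We construct finite families $\mathcal U_0=\{Z\},\mathcal U_1,\dots,\mathcal U_{m+1}$ of open sets, each covering $\overline{Z'}$ and having multiplicity at most $m+1$.

Given $\mathcal U_i$, choose $\delta>0$ such that each ball $B(y,3\delta)$ with $y\in\overline{Z'}$ lies in a member of $\mathcal U_i$. Let $V_y\subset B(y,\delta)$ be given by the hypothesis. Choose $\mathcal U_{i+1}$ so that each member $U$ lies in some $V_{y(U)}$; open stars of a fine triangulation will do. Assign to $U$ a member $\pi(U)\in\mathcal U_i$ containing $B(y(U),3\delta)$. If $U_0\cap\dots\cap U_q\neq\emptyset$, then
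$$\bigcap_jU_j\subset V_{y(U_0)}\subset B(y(U_0),\delta)\subset\bigcap_j\pi(U_j).\tag{2.3.1}$$

Let $Y_i$ be the total alternating Čech complex of $\mathcal U_i$ with values in the Godement resolution of $G$. Filter it by the Čech degree $q\in[0,m]$. The refinement maps, composed with $u$, are filtered morphisms $Y_i\to Y_{i+1}$. On a graded piece, each summand of the target receives a map from at most one summand of the source. By (2.3.1) this map is small in $[a+q,b+q]$. Lemma 2.2 now gives the result. $\square$

**2.4. Corollary.** *Let $f:Z\to Z'$ be a proper continuous map between closed subsets of smooth manifolds. If $F$ has type $O(r^d)$, so has $Rf_*F$.*

**Proof.** Let $V\Subset U\Subset Z'$ be open. Then $f^{-1}(V)\Subset f^{-1}(U)$, and one interval $[a,b]$ serves for $F$ near the compact set $f^{-1}(\overline U)$. Extend $F$ by zero to the ambient manifold. Apply 2.3 with $u=1$, taking for $\mathcal I$ the operators of type $O(r^d)$. $\square$

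## 3. Comparison between exponential sheaves and holomorphic functions.

We work on $\mathbb C^n=\mathbb R^{2n}$. For a real covector $\lambda$ we put $|\lambda|=\sum|\lambda_i|$. We identify $\lambda$ with the complex covector for which $\langle\lambda,z\rangle=\operatorname{Re}(\lambda\cdot z)$.

**3.1. Definition. Exponential sheaves.** A *spectrum* is a countable set $S$ with covectors $\lambda_s$, $s\in S$, not necessarily distinct, such that
$$\nu_S(r)=\#\{s:|\lambda_s|\le r\}$$
is finite and polynomially bounded. A function $\sigma:S\to\mathbb R$ is *negligible* if $\sigma(s)=o(|\lambda_s|)$.

For $\varphi:S\to\mathbb R$, let $\ell^1(\varphi)$ be the space of sequences with $\sum|c_s|e^{-\varphi(s)}<\infty$. Put
$$A=A_S=\varinjlim_{\sigma\text{ negligible}}\ell^1(\sigma).$$
Pointwise multiplication makes $A$ a flat commutative unital algebra in $\mathbf M$, and each $e^\varphi A$ is a free module of rank one. Let $t^\kappa$ be the sequence $e^{-\kappa|\lambda_s|}$, and put
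$$\mathfrak m=\bigcup_{\varepsilon>0}t^\varepsilon A=\bigcup_{k\ge1}\ell^1(-|\lambda|/k).$$

The *exponential sheaf* $E_S$ is the sheaf associated with
$$U\longmapsto e^{-h_U}A,\qquad h_U(s)=\sup_{x\in U}\langle\lambda_s,x\rangle,$$
for $U$ bounded, open and non-empty. It is a subsheaf of $A$-modules of the constant sheaf $A[t^{-1}]$. Its stalk at $x$ is $e^{-\langle\lambda,x\rangle}\mathfrak m$, an increasing union of free $A$-modules of rank one.

**3.2. Remark.** Call a matrix $(a_{s's})$ from $S$ to $S'$ *controlled* if there is a negligible $\sigma$ such that
$$\sum_{s'}|a_{s's}|\le e^{\sigma(s)},\qquad a_{s's}=0\ \text{ unless }\ |\lambda_{s'}-\lambda_s|\le\sigma(s).$$
The function $h_U(\lambda)+\kappa|\lambda|$ is Lipschitz in $\lambda$. So a controlled matrix induces morphisms $t^\kappa E_S\to t^\kappa E_{S'}$ for all real $\kappa$, compatible with the inclusions between them.

The next lemma belongs to the classical theory of equations of infinite order and of interpolation [R], [BT]. We prove the form we need. In this lemma $|\cdot|$ is the modulus.

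**3.3. Lemma.** *Let $e_j\to\infty$ be a non-decreasing sequence of non-negative integers. Put $\delta_j=2^{\lfloor j/2\rfloor+e_j}$ and*
$$\Lambda=\bigcup_{j\ge0}\{\zeta\in\delta_j\mathbb Z[i]:2^j\le|\zeta|<2^{j+1}\},\qquad J(\zeta)=\prod_{\mu\in\Lambda/\pm}\Bigl(1-\frac{\zeta^2}{\mu^2}\Bigr).$$
*Then $c\mapsto\sum c_\lambda e^{\lambda z}$ gives an exact sequence of sheaves on $\mathbb C$*
$$0\longrightarrow E_\Lambda\longrightarrow\mathcal O\xrightarrow{J(\partial)}\mathcal O\longrightarrow0.$$

**Proof.** Let $\mathcal E$ be the Fréchet space of entire functions which are $O(e^{\varepsilon|\zeta|})$ for every $\varepsilon>0$. Let $\mathcal E(\Lambda)$ be the analogous space of sequences on $\Lambda$. The $j$-th annulus contains $O(2^{j-2e_j})$ points of $\Lambda$. Hence $\nu_\Lambda(r)=o(r)$ and $J\in\mathcal E$, so $J(\partial)\in\mathcal D^\infty$.

We first show that
$$\log|J'(\lambda)|\ge-o(|\lambda|),\qquad\lambda\in\Lambda.\tag{3.3.1}$$
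Let $r=|\lambda|\in[2^j,2^{j+1})$. Then $|J'(\lambda)|$ is $2/r$ times the product of the $|1-\lambda^2/\mu^2|$ over the other pairs $\pm\mu$. The factors with $|\mu|\ge2r$ contribute at most $2r^2\sum_{|\mu|\ge2r}|\mu|^{-2}=o(r)$ to $-\log|J'(\lambda)|$. The remaining factors contribute at most
$$\sum_{\mu\in\Lambda\setminus\{\lambda\},\ |\mu|<2r}\log^+\frac{2r}{|\lambda-\mu|}.$$
The terms with $|\lambda-\mu|\ge r/2$ give $O(\nu_\Lambda(2r))=o(r)$. In the other terms $\lambda-\mu\in\delta_{j-1}\mathbb Z[i]$, so they give $O(r^2/\delta_{j-1}^2)=o(r)$. This proves (3.3.1).

Next we check that
$$0\longrightarrow\mathcal E\xrightarrow{\ J\ }\mathcal E\longrightarrow\mathcal E(\Lambda)\longrightarrow0\tag{3.3.2}$$
is exact. Exactness in the middle is Lindelöf's theorem that an entire quotient of two functions of $\mathcal E$ belongs to $\mathcal E$. Given $a\in\mathcal E(\Lambda)$, use (3.3.1) to choose positive integers $k_\lambda=o(|\lambda|)$ with $\sum|a_\lambda/J'(\lambda)|e^{-k_\lambda}<\infty$. Put
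$$f(\zeta)=\sum_\lambda\frac{a_\lambda}{J'(\lambda)}\,\frac{J(\zeta)}{\zeta-\lambda}\Bigl(\frac\zeta\lambda\Bigr)^{k_\lambda}.$$
Fix $\varepsilon>0$. The maximum principle bounds $|J(\zeta)/(\zeta-\lambda)|$ by $Ce^{\varepsilon|\zeta|}$, uniformly in $\lambda$. Also $|\zeta/\lambda|^k\le e^{\varepsilon|\zeta|-k}$ whenever $k\le\varepsilon|\lambda|$, which holds for almost all $k_\lambda$. So $f\in\mathcal E$, and $f|_\Lambda=a$.

The dual of $\mathcal E$ is $\mathbb C\{z\}$, under the pairing $(f(\partial)g)(0)$, and the dual of $\mathcal E(\Lambda)$ is $\mathfrak m$. The transpose of (3.3.2) is therefore the stalk at $0$ of our sequence. It is exact as a sequence of vector spaces, hence in $\mathbf M$ by 1.3 iii). The other stalks follow by translation. $\square$

**3.4. Theorem.** *If $\nu_S(r)=o(r^n)$, then $E_S\in\langle\mathcal O_{\mathbb C^n}\rangle$.*

**Proof.** Choose $e_j\to\infty$ so slowly that $1+\nu_S(2^j)=o(2^{n(j-4e_j)})$, and let $\Lambda$ be as in 3.3. The stalks of $E_{\Lambda^n}$ and of $\mathcal O_{\mathbb C^n}$ are tensor products of the flat stalks in one variable. By the Künneth formula, $E_{\Lambda^n}$ is quasi-isomorphic to the Koszul complex of $J(\partial_1),\dots,J(\partial_n)$ on $\mathcal O$.

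Suppose $2^{j-1}\le|\lambda_s|<2^j$, with $j$ large. The set $\Lambda$ contains all non-zero points of $\delta_j\mathbb Z[i]$ of modulus less than $2^{j+1}$. So the polydisc of radius $2^{j-e_j}$ about $\lambda_s$ contains at least
$$(2^{j-e_j}/\delta_j)^{2n}\ge2^{n(j-4e_j)}>\nu_S(2^j)$$
points of $\Lambda^n$. Run through $S$ in order of increasing $|\lambda_s|$. Assign arbitrary distinct points of $\Lambda^n$ to the first finitely many elements, and an unused point of this polydisc to each later one. This gives an injection $S\to\Lambda^n$ which moves $\lambda_s$ by $o(|\lambda_s|)$. By 3.2, $E_S$ is a direct summand of $E_{\Lambda^n}$. $\square$

We now go in the other direction and build a point out of exponential sheaves. Let $C$ be the chain complex of the decomposition of $\mathbb R^{2n}$ into unit cubes and their faces. Give each cell the covector of its lowest vertex. The boundary maps are controlled, so we obtain a complex $E(C)$ of exponential sheaves in degrees $[-2n,0]$. Let $Q=(-1,1)^{2n}$, and let $\mathbb C_0$ be the skyscraper sheaf at the origin.

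**3.5. Lemma.** *In $D(Q)$ we have*
$$tE(C)\cong\mathbb C_Q,\qquad E(C)\cong\mathbb C_0,\qquad t^{-1}E(C)\cong\mathbb C_Q[2n].$$
*The first two isomorphisms are given by the augmentation, and the third by the fundamental cycle.*

**Proof.** The indicated morphisms are defined on $Q$, and we examine their stalks. By the Künneth formula and 1.3 iii), it suffices to work with vector spaces and one real variable $x$. There $t^\kappa E(C)_x$ is the map $(c_k)\mapsto(c_{k-1}-c_k)$ on the sequences indexed by $\mathbb Z$ which are $O(e^{-kx-(\kappa+\varepsilon)|k|})$ for some $\varepsilon>0$.

Call the end $\pm\infty$ *decaying* if $\kappa\pm x\ge0$. Given such a sequence $b$, the solutions of $c_{k-1}-c_k=b_k$ differ by constants. At a decaying end exactly one of them satisfies the growth condition, namely the one obtained by summing from that end. At a non-decaying end all of them do.

With two decaying ends the map is therefore injective, and summation identifies its cokernel with $\mathbb C$. With one it is bijective. With none it is surjective, and its kernel consists of the constants. Taking $|x|<1$ and $\kappa=1,0,-1$ gives the three assertions. $\square$

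**3.6. Proposition.** *Let $w_j\to\infty$. There is a spectrum $S$, with $O(w_j)$ elements in each shell $2^j\le|\lambda|<2^{j+1}$, such that $\mathbb C_0\in\langle E_S/tE_S\rangle$ in $D(Q)$.*

**Proof.** Choose non-decreasing positive integers $v_j\to\infty$ with $v_{j+1}^{2n(2n+1)}=O(w_j)$. For $\lambda\in\mathbb Z^{2n}$ in the $j$-th shell, obtain $p(\lambda)$ by rounding each coordinate towards zero to a multiple of $\lceil2^j/v_j\rceil$. Put $p(0)=0$. Then $p(\lambda)-\lambda=o(|\lambda|)$, and $p$ takes $O(v_j^{2n})$ values on the $j$-th shell.

Let $S$ consist of the tuples $(\mu_0,\dots,\mu_q)$, $0\le q\le2n$, whose entries are images under $p$ of vertices of a single unit cube. Give such a tuple the covector $\mu_0$. For large $j$, if $\mu_0$ is in the $j$-th shell, the vertices of the cube lie in the shells $j-1,j,j+1$. So $S$ satisfies the required bound. The simplicial boundary makes $S$ the basis of a controlled complex $C'$.

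We define chain maps $\alpha:C\to C'$ and $\beta:C'\to C$ by induction on the degree. On vertices put $\alpha(\lambda)=p(\lambda)$ and $\beta(\mu)=\mu$. For a cell $c$, let $\alpha(c)$ be the cone over $\alpha(\partial c)$ from the image of one vertex of $c$. For a tuple $s$, let $\beta(s)$ fill $\beta(\partial s)$ in the smallest box containing its entries, by contracting the box one coordinate at a time. This contraction has $\ell^1$-norm at most the sum of the side lengths, which is $o(|\mu_0|)$. Thus $\alpha$ and $\beta$ are controlled. They preserve the augmentation, so by 3.5 the map $\beta\alpha$ induces the identity of $tE(C)$ and of $E(C)$ in $D(Q)$.

Pass to the Verdier quotient by $\langle E_S/tE_S\rangle$. In the diagram
$$\begin{array}{ccccc}tE(C)&\longrightarrow&E(C)&\longrightarrow&t^{-1}E(C)\\ \downarrow{\scriptstyle\alpha}&&\downarrow{\scriptstyle\alpha}&&\downarrow{\scriptstyle\alpha}\\ tE(C')&\longrightarrow&E(C')&\longrightarrow&t^{-1}E(C')\end{array}$$
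the lower arrows become isomorphisms. The upper composite is zero, because it lies in $H^{2n}(Q,\mathbb C)=0$. The left vertical arrow is then zero and split injective, so $\mathbb C_Q$ vanishes in the quotient. Hence $t^{-1}E(C)$ vanishes too. The middle vertical arrow is now zero and split injective, so $\mathbb C_0$ vanishes. $\square$

## 4. Comparison between complexes of small type and differential complexes.

**4.1. Notation.** Let $F$ be of type $o(r^n)$ on an open neighborhood $\Omega$ of $0$ in $\mathbb C^n$, with a single interval $[a,b]$.

By second countability, countably many of the factorizations in 1.7 suffice for all pairs $(y,U)$. Fix such a list. Choose a positive non-increasing function $\theta(r)\to0$ such that
$$1+\nu_T(2r)=o(\theta(r)r^n)$$
for every operator $T$ in the list. Let $S$ be given by 3.6 for $w_j=\theta(2^j)^{-1/2}$. We write $A=A_S$ and $E=E_S$.

For a polynomially bounded function $\rho:S\to\mathbb N$, let $S(\rho)$ be the spectrum in which $s$ is repeated $\rho(s)$ times. The $A$-module $A^\rho=A_{S(\rho)}$ is a summand of $A\otimes\ell^1(\mathbb N)$, hence projective. A morphism between modules of the form $A^\rho$ or $A\otimes\ell^1(I)$ is the same thing as a family of operators $(T_s)_{s\in S}$ with $\log^+\|T_s\|$ negligible.

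We call $A^\rho$ *thin* if $\rho(s)=o(\theta(|\lambda_s|)|\lambda_s|^n)$. A *thin complex* is a complex of thin modules concentrated in $[a-1,b+2n]$. For a thin module, the $j$-th shell of $S(\rho)$ has $O(\theta(2^j)^{1/2}2^{jn})$ elements, so $\nu_{S(\rho)}(r)=o(r^n)$. Since $E\otimes_AA^\rho=E_{S(\rho)}$, Theorem 3.4 gives
$$E\otimes_AR\in\langle\mathcal O\rangle\quad\text{for every thin complex }R.\tag{4.1.1}$$

Finally let $\check E$ be the exponential sheaf of the covectors $-\lambda_s$. We define complexes of $A$-modules
$$G=(\check E/t\check E)\otimes^LF,\qquad N(Z)=R\Gamma(Z,G)\quad(Z\subset\Omega).$$

**4.2. Lemma.** *Let $Z'\Subset Z$ be open in $\Omega$, and let $\varepsilon>0$. Then $t^\varepsilon\operatorname{res}:N(Z)\to N(Z')$ factors through a thin complex.*

**Proof.** Take for $\mathcal I$ all morphisms between thin modules. Since $\varepsilon$ is arbitrary, it is enough to verify the hypothesis of 2.3 for $u=t^\varepsilon$ and the interval $[a-1,b]$.

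We may assume that $U$ is a cube centered at $y$, of half-side less than $\varepsilon/2$. On $U$ we have inclusions of sheaves
$$t^{\varepsilon/2}e^{\langle\lambda,y\rangle}A\ \subset\ \check E\ \subset\ t^{-\varepsilon/2}e^{\langle\lambda,y\rangle}A.$$
So $t^\varepsilon$, acting on $\check E|_U$, factors through the constant sheaf $A$. Put $\bar A=A/tA$, and let $y\in V\subset U_0\Subset U$. By 1.3 ii), applied to $\overline{U_0}$, the map $t^\varepsilon\operatorname{res}:N(U)\to N(V)$ factors through
$$\bar A\otimes^LR\Gamma(U_0,F)\longrightarrow\bar A\otimes^LR\Gamma(V,F).$$

Choose $V$ by applying $k=b-a+1$ factorizations from our list in succession. Morphisms in the derived category between bounded complexes of projectives are represented by chain maps. So the restriction for $F$ factors through chain maps $P_0\to\dots\to P_k$ of complexes in $\mathcal P$ concentrated in $[a,b]$. Every component of these maps factors through an operator $T:P\to P'$ from the list.

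For such a $T$ put $\rho(s)=\nu_T(2|\lambda_s|)$. The family $(T_{\le2|\lambda_s|})_s$ defines a morphism $A\otimes P\to A\otimes P'$ which factors through the thin module $A^\rho$. By (1.6.1), it differs from $1\otimes T$ by $t$ times a morphism. Hence $\bar A\otimes T$ factors through
$$A^\rho/tA^\rho\cong[A^\rho\xrightarrow{\ t\ }A^\rho],$$
in degrees $-1,0$. We conclude by Lemma 2.2, applied to the complexes $\bar A\otimes P_i$ filtered by degree. $\square$

The next step removes the factor $t^\varepsilon$, by letting $\varepsilon$ tend slowly to zero with $s$.

**4.3. Proposition.** *Let $K\subset\Omega$ be a closed ball, and let $U$ be a smaller concentric open ball. Then $E\otimes_AN(K)\to E\otimes_AN(U)$ factors through an object of $\langle\mathcal O\rangle$.*

**Proof.** The ideal $\mathfrak m$ is the colimit of copies of $A$ with transition maps $t^{2^{-j}}$. Consider the composite
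$$\varphi:\ \mathfrak m\otimes_AN(K)\longrightarrow N(K)\longrightarrow N(U)\longrightarrow R\mathrm{Hom}_A(\mathfrak m,N(U)),$$
where the last term is the homotopy limit of the corresponding tower of copies of $N(U)$. The cones of the outer arrows have cohomology killed by every $t^\varepsilon$, since $A/\mathfrak m$ is. The exact functor $E\otimes_A-$ annihilates such modules. By (4.1.1), it is enough to factor $\varphi$ through a thin complex.

Let $K_j$ be open balls strictly decreasing to $K$, and let $U_j$ be open balls strictly increasing to $U$. The source of $\varphi$ is the colimit of the $N(K_j)$, and its target is the homotopy limit of the $N(U_j)$. In both cases the transition maps are $t^{2^{-j}}\operatorname{res}$, and they factor through thin complexes by 4.2. Homotopy limits and colimits are unchanged on passing to a subsequence [N, Lemma 1.7.1]. We may therefore replace the source and the target by
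$$L=\operatorname{Cone}\Bigl(\bigoplus_jP_j\xrightarrow{1-\mathrm{shift}}\bigoplus_jP_j\Bigr),\qquad L'=\operatorname{Cone}\Bigl(\prod_jP'_j\xrightarrow{1-\mathrm{shift}}\prod_jP'_j\Bigr)[-1],$$
with all $P_j,P_j'$ thin. Since $L$ is a bounded complex of projectives, we can represent $\varphi$ by a chain map.

By 4.2 again, for each $j\ge1$ there are a thin complex $R_j$, chain maps $\alpha_j:L\to R_j$ and $\beta_j:R_j\to L'$, and a homotopy $h_j$, such that
$$t^{1/j}\varphi=\beta_j\alpha_j+dh_j+h_jd.\tag{4.3.1}$$
The terms of $L$ are direct sums of thin modules, and those of $L'$ are products. So $\alpha_j,\beta_j,h_j$ are given by their entries, on which no joint condition is imposed. These entries are indexed by a countable set independent of $j$, which we enumerate. Each entry is a family of finite matrices indexed by $s\in S$.

The differential of $L$ has finitely many entries in each column, and that of $L'$ has finitely many in each row. Thus every entry of (4.3.1), and of the equations saying that $\alpha_j,\beta_j$ are chain maps, is a finite identity which holds separately for each $s$.

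For fixed $j$, the following conditions hold outside a finite subset of $S$:

i) the terms of $R_j$ have rank at most $\theta(|\lambda_s|)|\lambda_s|^n/j$ at $s$;

ii) the differentials of $R_j$, and the first $j$ entries of $\alpha_j,\beta_j,h_j$, have norm at most $e^{|\lambda_s|/j}$ at $s$.

We can therefore choose $j(s)\to\infty$ such that i) and ii) hold for $j=j(s)$, for almost all $s$. Define $R,\alpha,\beta,h$ by using at $s$ the data of $R_{j(s)},\alpha_{j(s)},\beta_{j(s)},h_{j(s)}$. By i) and ii), $R$ is a thin complex and every entry of $\alpha,\beta,h$ is a morphism. The identities survive, so $\alpha$ and $\beta$ are chain maps and
$$u\varphi=\beta\alpha+dh+hd,\qquad u(s)=e^{-|\lambda_s|/j(s)}.$$
The function $|\lambda_s|/j(s)$ is negligible. Hence $u$ is a unit of $A$, and $\varphi$ factors through $R$. $\square$

**4.4. Theorem.** *Let $X$ be a complex manifold of dimension $n$, and let $F\in D(X)$ have type $o(r^n)$. Then $F$ is a differential complex. In other words, $\mathcal M=R\mathcal Hom(F,\mathcal O_X)$ is a perfect complex of $\mathcal D^\infty_X$-modules, and $F\cong\operatorname{Sol}(\mathcal M)$.*

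**Proof.** The statement is local, so we use the notation of 4.1. We may assume that $\Omega$ is a ball centered at $0$ with $\Omega-\Omega\subset Q$. Fix a smaller concentric open ball $W$.

For a concentric closed ball $K$ with $W\subset K\subset\Omega$, let $p,q$ be the projections of $W\times K$, and put $\delta(x,y)=x-y$. Define an exact functor from $\langle E/tE\rangle\subset D(Q)$ to $D(W)$ by
$$\Phi_K(H)=Rp_*(\delta^{-1}H\otimes^Lq^{-1}F).$$
Let $\mathcal T$ be the class of those $H$ for which $\Phi_K(H)\to\Phi_{K'}(H)$ vanishes in $D(W)/\langle\mathcal O_W\rangle$, for all such balls with $K'$ strictly smaller than $K$. It is stable under shifts and summands. It is also stable under extensions. Indeed, after inserting an intermediate ball we have two consecutive morphisms of triangles which vanish on the outer terms, and their composite vanishes on the middle term. So $\mathcal T$ is thick.

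Multiplication in $A[t^{-1}]$ gives an isomorphism
$$p^{-1}E\otimes_Aq^{-1}\check E\cong\delta^{-1}E,$$
because $\mathfrak m\otimes_A\mathfrak m=\mathfrak m$. It follows that
$$\Phi_K(E/tE)\cong E|_W\otimes_AN(K),$$
compatibly with restriction in $K$. This can be checked on stalks by proper base change, the stalks of $E$ being increasing unions of free modules of rank one. Proposition 4.3, with $K'\subset U$, now shows that $E/tE\in\mathcal T$.

By 3.6 we obtain $\mathbb C_0\in\mathcal T$. But $\Phi_K(\mathbb C_0)\to\Phi_{K'}(\mathbb C_0)$ is the identity of $F|_W$. Hence $F|_W\in\langle\mathcal O_W\rangle$. The last assertion follows from 1.5. $\square$

## 5. Comparison between stable perfect complexes and complexes of finite type.

**5.1. Definition. The stable category.** Let $Z$ be a closed subset of $X$, and let $\operatorname{Perf}_Z(X)$ be the category of perfect $\mathcal D_X^\infty$-complexes supported on $Z$. Let $i:X\to X\times\mathbb C$ be the embedding $\{w=0\}$.

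The sheaf $i_*\mathcal O_X$ is the cone of multiplication by $w$, so $i_*$ preserves differential complexes. By 1.5 it corresponds to a fully faithful functor $i_+$ on perfect complexes, with $\operatorname{Sol}(i_+\mathcal M)=i_*\operatorname{Sol}(\mathcal M)[-1]$. This functor sends $\mathcal D_X^\infty$ to $\mathcal D^\infty/\mathcal D^\infty w$. We define
$$\operatorname{Perf}^{\rm st}_Z(X)=\varinjlim_k\operatorname{Perf}_Z(X\times\mathbb C^k).$$

For coherent $\mathcal D$-modules the analogous limit is constant, by Kashiwara's equivalence. Example 5.4 shows that here it is not.

**5.2. Theorem.** *The functors $\mathcal M\mapsto\operatorname{Sol}(\mathcal M)[k]|_Z$ define an anti-equivalence between $\operatorname{Perf}^{\rm st}_Z(X)$ and the full subcategory of $D(Z)$ formed by the complexes of finite type.*

**Proof.** These functors are compatible with $i_+$, and they are fully faithful by 1.5. The $k$-th takes values in complexes of type $O(r^{n+k})$, by 1.8.

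Conversely, let $F$ have type $O(r^d)$, and choose $k$ with $n+k>d$. The extension of $F$ by zero to $X\times\mathbb C^k$ has type $o(r^{n+k})$. By 4.4 it is the solution complex of a perfect complex, which is supported on $Z$. $\square$

**5.3. Corollary.** *Let $Z\subset X$ and $Z'\subset X'$ be closed subsets of complex manifolds.*

i) *A homeomorphism $Z\cong Z'$ induces an equivalence $\operatorname{Perf}^{\rm st}_Z(X)\simeq\operatorname{Perf}^{\rm st}_{Z'}(X')$.*

ii) *Every proper continuous map $f:Z\to Z'$ induces a functor between the stable categories which corresponds to $Rf_*$ on solutions.*

iii) *If $f:X\to X'$ is proper and continuous and $\dim X<\dim X'$, then $Rf_*$ sends differential complexes on $X$ to differential complexes on $X'$ itself.*

**Proof.** Assertions i) and ii) follow from 5.2 and 2.4. For iii), combine 1.8, 2.4 and 4.4. $\square$

For instance, let $f$ be any continuous map from a compact Riemann surface to a complex surface, possibly a space-filling one. Then $Rf_*\mathcal O$ is the solution complex of a perfect system.

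**5.4. Example.** We show that $o(r^n)$ cannot be replaced by $O(r^n)$ in 4.4. Let $S=\{1,2,\dots\}$ and $\lambda_k=(k^{1/n},0,\dots,0)$.

For a closed box $B$, let $\beta$ be the maximum of $x_1$ on $B$. The natural map $e^{-\beta|\lambda|}\mathfrak m\to R\Gamma(B,E_S)$ is an isomorphism. Indeed, both sides satisfy Mayer–Vietoris when a box is cut in two, both turn decreasing intersections into colimits, and they agree on points. So the claim follows by bisection and induction on the dimension of the box. Restrictions to small neighborhoods therefore factor through inclusions $\ell^1(-\beta|\lambda|)\to\ell^1(-\beta'|\lambda|)$ with $\beta'<\beta$. Thus $E_S$ has type $O(r^n)$.

Now let $0\in V\subset U\subset\{x_1<1\}$. The composite
$$\ell^1(-|\lambda|)\longrightarrow R\Gamma(U,E_S)\longrightarrow R\Gamma(V,E_S)\longrightarrow(E_S)_0\longrightarrow\ell^1(0)$$
is diagonal with entries $e^{-k^{1/n}}$. Its distance from any operator of rank $\nu$ is at least $e^{-(\nu+1)^{1/n}}$. By (1.6.1), every factorization as in 1.7 has $\liminf\nu_T(r)/r^n\ge2^{-n}$ in degree zero, whatever $V$ is. By 1.8, $E_S$ is not a differential complex.

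By 4.4, its extension by zero to $\mathbb C^n\times\mathbb P^1$ is a differential complex. So Kashiwara's equivalence and stability under proper holomorphic direct images both fail for perfect $\mathcal D^\infty$-complexes. Both hold in the stable category, by 5.3.

**5.5. Remark.** Theorem 5.2 describes the stable image completely. On a fixed manifold, the case left undecided by 1.8 and 4.4 is that of complexes of type $O(r^n)$ which are not of type $o(r^n)$. The sheaves $\mathcal O_X$ and $E_S$ of 5.4 show that the type alone cannot decide it, and we have no criterion there.
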